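\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\F}{\mathcal{F}_q}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Av}{\mathop{\mathbb{E}}_{f\in\B}}
\newcommand{\sumh}{\sideset{}{^h}\sum}
\newcommand{\half}{\tfrac12}

\begin{document}
\title[Quadratic twists of prime level $L$-functions]{Density one nonvanishing for quadratic twists of prime level $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a large prime and let $q^{1+\kappa}\le D\le q^{3/2-\kappa}$. We consider the pairs $(f,d)$ in which $f$ is a primitive form of weight $2$ on $\Gamma_1(q)$ and $d$ is a fundamental discriminant with $|d|\le D$. We prove unconditionally that the central value $L(f.\chi_d,\frac12)$ vanishes for at most a proportion $O(q^{-\kappa/60})$ of these pairs, and that the average analytic rank tends to zero at the same rate. The proof shows that the average of the mollified central values over Galois conjugates of $f$ is almost always close to $1$.
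\end{abstract}

\maketitle

\section{Introduction}

In a natural family of $L$-functions whose functional equations do not force a zero at $s=\half$, almost every central value is expected to be non-zero. For modular abelian varieties, the Birch and Swinnerton-Dyer conjecture turns this into a statement about rational points. The standard unconditional tool is mollification. It gives a positive proportion of nonvanishing, but the proportion is governed by the length of the mollifier and stays below $1$. In this paper we obtain density one, with a power saving, for a family of quadratic twists of forms of weight $2$ and prime level.

Let $q$ be a large prime and let $\F$ be the set of primitive cusp forms of weight $2$ on $\Gamma_1(q)$. We write
\[
f(z)=\sum_{n\ge1}n^{1/2}\lambda_f(n)e(nz),\qquad \lambda_f(1)=1,
\]
and denote the nebentypus of $f$ by $\psi_f$. Each even character modulo $q$ is the nebentypus of $q/12+O(1)$ forms, and $|\F|=\dim J_1(q)\sim q^2/24$. For a fundamental discriminant $d$ coprime to $q$, let $\chi_d=(\frac d\cdot)$ and
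\[
L(f.\chi_d,s)=\sum_{n\ge1}\frac{\chi_d(n)\lambda_f(n)}{n^s}.
\]
With $\hat q=\sqrt q|d|/2\pi$, the functional equation reads \cite[Chapter 14]{IK}
\begin{equation}\label{fe}
\begin{aligned}
\Lambda(f.\chi_d,s)&:=\hat q^s\Gamma(s+\half)L(f.\chi_d,s)\\
&=\varepsilon_f\,\psi_f(d)\chi_d(-q)\,\Lambda(\overline f.\chi_d,1-s),
\end{aligned}
\end{equation}
where $|\varepsilon_f|=1$ and $\overline f$ has the conjugate Fourier coefficients. No central zero is forced when $\psi_f$ has large order.

For forms on $\Gamma_0(q)$ twisted by a fixed character $\chi$, Duke \cite{D} obtained a proportion $\gg(\log q)^{-2}$ of non-zero central values. Positive proportions for trivial $\chi$ are proved in \cite{KM,IS,KMV}. For nonquadratic $\chi$, Bui \cite{B} obtained the proportion $0.3411$, against the conjectured value $1$, and bounded the average analytic rank by $1.0656$. Families on $\Gamma_1(q)$ were mollified by Djankovi\'c \cite{Dj}.

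Stronger conclusions have come from algebraic input. Rohrlich \cite{R1} and Chinta \cite{C} fix the form and average over the Galois conjugates of a character of large order. A quadratic character is its own only conjugate, so their method does not apply to it. For a fixed elliptic curve, Smith \cite{Sm} showed that almost all quadratic twists have $2^\infty$-Selmer corank at most one, and Goldfeld's conjecture on the mean analytic rank has since been announced in \cite{O}. In these works the discriminant tends to infinity while the curve is fixed. When the discriminant is bounded by a power of the level much less is known. Hoffstein and Kontorovich \cite{HK} find one nonvanishing twist with $|d|\ll q^{1+\varepsilon}$. We show that just beyond this point almost all twists of almost all forms are non-zero.

Throughout, $0<\kappa\le\frac14$ is fixed,
\begin{equation}\label{range}
q^{1+\kappa}\le D\le q^{3/2-\kappa},
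\end{equation}
and $d$ denotes a fundamental discriminant coprime to $q$. There are $\asymp q^2D$ pairs $(f,d)$ with $f\in\F$ and $|d|\le D$.

\begin{theorem}\label{T1}
For every prime $q$ and every $D$ satisfying \eqref{range},
\[
\big|\{(f,d): f\in\F,\ |d|\le D,\ L(f.\chi_d,\half)=0\}\big|\ll_\kappa q^{2-\kappa/60}D.
\]
\end{theorem}

Let $r_{f.\chi_d}$ be the order of vanishing of $L(f.\chi_d,s)$ at $s=\half$.

\begin{theorem}\label{T2}
Under the same conditions,
\[
\frac1{|\F|\,D}\sum_{f\in\F}\sum_{|d|\le D}r_{f.\chi_d}\ll_\kappa q^{-\kappa/60}.
\]
\end{theorem}

\begin{corollary}\label{Cor}
Assume \eqref{range}. For all but $O_\kappa(Dq^{-\kappa/120})$ of the discriminants $|d|\le D$, the twist of $J_1(q)$ by $\chi_d$ has analytic rank at most $q^{2-\kappa/120}$. For each such $d$ there is a quotient $A$ of $J_1(q)$ over $\mathbb Q$ with
\[
\dim A\ge\dim J_1(q)-q^{2-\kappa/120},\qquad
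\operatorname{rank}A(\mathbb Q(\sqrt d))=\operatorname{rank}A(\mathbb Q).
\]
\end{corollary}

\begin{remark}\
\begin{enumerate}
\item We know of no earlier density one theorem for quadratic twists in fixed weight with the discriminant bounded by a power of the level, even under the Generalised Riemann Hypothesis.
\item Because the saving is a power of $q$, density one persists when $d$ is restricted to any set of at least $Dq^{-\kappa/100}$ discriminants, for example the prime discriminants.
\item If $L(f.\chi_d,\half)\ne0$, then \eqref{fe} gives $\operatorname{Re}\frac{L'}{L}(f.\chi_d,\half)=-\log\hat q-\Gamma'(1)\ne0$. So Theorem \ref{T1} also holds for the first derivative.
\item We do not settle the conjecture for a single fixed character, or for the family on $\Gamma_0(q)$. The proof needs both the average over $d$ and the large Galois orbits that the nebentypus provides.
\end{enumerate}
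\end{remark}

\subsection{Notation}

Let $\D$ be the set of $d$ with $D/2<|d|\le D$. We put
\begin{gather*}
P=q^{\kappa/6},\qquad R=q^{1-\kappa/50},\qquad k=\lceil25/\kappa\rceil,\qquad y_1=q^{2/k},\qquad y_2=q^{3/k},\\
X=\frac{qD}{P},\qquad Y=DP,\qquad Y_d=\frac{qd^2}{4\pi^2X},\qquad Z=Xy_2(\log q)^2.
\end{gather*}
Then $y_2\le P$, $Y\le q^2$, $Z\le q^{5/2}$, and $Y_d\le Y$ for $d\in\D$. The divisor function is $\tau(n)$, and $\mathbb E$ denotes the arithmetic mean over a finite set. The letter $\varepsilon$ stands for a small positive number, not necessarily the same at each occurrence. Implied constants depend at most on $\kappa$ and $\varepsilon$, and $q$ is large in terms of both.

\section{Mollified averages over Galois orbits}

Define $\mu_f$ by $L(f,s)^{-1}=\sum\mu_f(m)m^{-s}$. We use the short mollifier
\[
M(f,d)=\sum_{m\le y_2}\frac{\mu_f(m)\chi_d(m)}{\sqrt m}.
\]
The product $L(f.\chi_d,\half)M(f,d)$ has mean about $1$, but it fluctuates too much for Chebyshev's inequality to give density one. By a theorem of Shimura, if this product vanishes for $f$ then it vanishes for every Galois conjugate of $f$. We may therefore average over conjugates first, in the hope that the fluctuations cancel.

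Averaging over conjugates is Rohrlich's idea \cite{R1,R2}, and Chinta \cite{C} combined it with a mollifier. In their work the conjugates are explicit. Here we have no description of the conjugates of $f$, beyond the fact that their nebentypus characters run over the conjugates of $\psi_f$. So we prove that the cancellation takes place for \emph{every} grouping of the forms that has this feature.

\subsection{Setting up}

Call a subset $\B\subset\F$ a \emph{transversal} if the characters $\psi_f$, $f\in\B$, are distinct. Let $\mathscr B$ be any collection of disjoint transversals, each with at least $R$ elements. For a function $H$ on $\F\times\D$ we define
\[
\|H\|^2=\frac1{q^2D}\sum_{\B\in\mathscr B}|\B|\sum_{d\in\D}\Big|\Av H(f,d)\Big|^2.
\]
This is a seminorm. It does not increase when $H$ is multiplied by a function of $d$ of modulus at most $1$. All our estimates are uniform in $\mathscr B$.

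\begin{proposition}\label{P}
We have $\big\|L(f.\chi_d,\half)M(f,d)-1\big\|^2\ll q^{-\kappa/52}$.
\end{proposition}

The central value is $2\pi\int_0^\infty (f.\chi_d)(iy)\,dy$. Splitting the integral at $y=1/2\pi X$ and using \eqref{fe}, we get
\begin{align*}
L(f.\chi_d,\half)={}&\sum_{n\ge1}\frac{\lambda_f(n)\chi_d(n)}{\sqrt n}e^{-n/X}\\
&+\varepsilon_f\psi_f(d)\chi_d(-q)\sum_{n\ge1}\frac{\overline{\lambda_f(n)}\chi_d(n)}{\sqrt n}e^{-n/Y_d}.
\end{align*}
The first sum multiplied by $M(f,d)$ is $\sum_\ell c_f(\ell)\chi_d(\ell)\ell^{-1/2}$, where
\begin{equation}\label{c}
c_f(\ell)=\sum_{\substack{mn=\ell\\ m\le y_2}}\mu_f(m)\lambda_f(n)e^{-n/X}.
\end{equation}
For $\ell\le y_2$ we have $c_f(\ell)=\mathbf 1_{\ell=1}+O(\ell^{1+\varepsilon}/X)$. For all $\ell$ we have $c_f(\ell)\ll\ell^\varepsilon e^{-\ell/Xy_2}$, so the terms with $\ell>Z$ are negligible. Writing $\ell=rs^2$ with $r$ squarefree, we obtain
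\begin{equation}\label{dec}
L(f.\chi_d,\half)M(f,d)=1+I_1+I_2+\varepsilon_f\chi_d(-q)M(f,d)(I_3+I_4)+O(q^{-1}),
\end{equation}
where
\[
I_1=\sum_{\substack{y_2<\ell=rs^2\le Z\\ r\le y_1}}\frac{c_f(\ell)\chi_d(\ell)}{\sqrt\ell},\qquad
I_2=\sum_{\substack{y_2<\ell=rs^2\le Z\\ r>y_1}}\frac{c_f(\ell)\chi_d(\ell)}{\sqrt\ell},
\]
and
\begin{align*}
I_3&=\psi_f(d)\sum_{n\le q/P}\frac{\overline{\lambda_f(n)}\chi_d(n)}{\sqrt n}e^{-n/Y_d},\\
I_4&=\psi_f(d)\sum_{n>q/P}\frac{\overline{\lambda_f(n)}\chi_d(n)}{\sqrt n}e^{-n/Y_d}.
\end{align*}
Sections 4--7 establish the following four estimates.

\begin{lemma}\label{L1}
We have $\|I_1\|^2\ll q^{-1/2k+\varepsilon}$.
\end{lemma}

\begin{lemma}\label{L2}
We have $\|I_2\|^2\ll q^\varepsilon\big(R^{-1/2k}+y_2q/RP\big)$.
\end{lemma}

\begin{lemma}\label{L3}
Uniformly for complex numbers $|\alpha_f|\le1$ we have $\|\alpha_fI_3\|^2\ll q^{1+\varepsilon}/RP$.
\end{lemma}

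\begin{lemma}\label{L4}
Uniformly for complex numbers $|\alpha_f|\le1$ we have $\|\alpha_fI_4\|^2\ll q^{1+\varepsilon}/RP$.
\end{lemma}

\begin{remark}
Large sieve inequalities handle the first sum in the approximate functional equation only up to length about $qD$, so the second sum must be longer than $D$. In that sum the factor $\psi_f(d)$ ties the two variables together, and the large sieve alone gives no saving. To prove Lemma \ref{L4} we show instead that only $O(q^{3-\delta})$ of the $\asymp q^4$ pairs of forms have noticeably correlated sums $I_4$. This suffices, because about $q^3$ pairs lie in a common transversal.
\end{remark}

Proposition \ref{P} and Theorem \ref{T1} are deduced in Section 8, and Theorem \ref{T2} and its corollary in Section 9.

\section{Various lemmas}

We begin with three known results.

\begin{lemma}[Hecke, Deligne]\label{hecke}
For $f\in\F$ we have $|\lambda_f(n)|\le\tau(n)$ and
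\[
\lambda_f(m)\lambda_f(n)=\sum_{u\mid(m,n)}\psi_f(u)\lambda_f(mn/u^2).
\]
The function $\mu_f$ is multiplicative. It is supported on the integers $m=m_1m_2^2$ with $m_1m_2$ squarefree, where it equals $\mu(m_1)\lambda_f(m_1)\psi_f(m_2)$.
\end{lemma}

For $\sigma\in\operatorname{Aut}(\mathbb C)$, let $f^\sigma$ be obtained by applying $\sigma$ to the Fourier coefficients $n^{1/2}\lambda_f(n)$.

\begin{lemma}[Shimura {\cite[Theorem 1]{Sh}}]\label{shimura}
The form $f^\sigma$ lies in $\F$ and has nebentypus $\sigma\circ\psi_f$. If $L(f.\chi_d,\half)=0$, then $L(f^\sigma.\chi_d,\half)=0$.
\end{lemma}

\begin{lemma}[Heath-Brown {\cite[Corollary 2]{HB}}]\label{hb}
If the complex numbers $a_r$ are supported on squarefree $r\le N$, then
\[
\sum_{d\in\D}\Big|\sum_r a_r\chi_d(r)\Big|^2\ll(DN)^\varepsilon(D+N)\sum_r|a_r|^2.
\]
\end{lemma}

Iwaniec and Li \cite{IL} discovered that the full family on $\Gamma_1(q)$ does not satisfy a large sieve inequality with the constant $q^2+N$. The next lemma shows that every transversal does. Its proof refines the classical folding argument.

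\begin{lemma}\label{sieve}
Let $\B$ be a transversal. For $N\ge1$ and any complex numbers $\alpha_f$, $a_n$ we have
\begin{align}
\sum_{n\le N}\Big|\sum_{f\in\B}\alpha_f\lambda_f(n)\Big|^2&\ll q^\varepsilon(q^2+N)\sum_{f\in\B}|\alpha_f|^2,\label{ls1}\\
\sum_{f\in\B}\Big|\sum_{n\le N}a_n\lambda_f(n)\Big|^2&\ll q^\varepsilon(q^2+N)\sum_{n\le N}|a_n|^2.\label{ls2}
\end{align}
Also, every $f\in\F$ satisfies $(f,f):=\int_{\Gamma_0(q)\backslash\mathbb H}|f|^2dx\,dy\ll q^{1+\varepsilon}$.
\end{lemma}

\begin{proof}
Let $h(z)=\max\{\operatorname{Im}\gamma z:\gamma\in\mathrm{SL}_2(\mathbb Z)\}$, so that $h(z)\ge\sqrt3/2$. We first show that
\begin{equation}\label{mass}
\int_{\Gamma_0(q)\backslash\mathbb H}h(z)^{1/2}|f(z)|^2dx\,dy\ll q^{1+\varepsilon},
\end{equation}
which includes the last assertion. Let $\mathfrak F$ be the standard fundamental domain of $\mathrm{SL}_2(\mathbb Z)$. A fundamental domain of $\Gamma_0(q)$ consists of $\mathfrak F$ and the images of $\mathfrak F+j$, $0\le j<q$, under $z\mapsto-1/z$. The part $\mathfrak F$ contributes $O(1)$. The Fricke involution gives $|z^{-2}f(-1/z)|=q^{-1}|\overline f(z/q)|$. So by Parseval's identity the rest contributes at most
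\[
\frac1q\sum_{n\ge1}n|\lambda_f(n)|^2\int_{1/2}^\infty y^{1/2}e^{-4\pi ny/q}dy
\ll q^{1/2}\sum_{n\ge1}\frac{\tau(n)^2}{\sqrt n}e^{-\pi n/q}\ll q^{1+\varepsilon}.
\]

Now put $F=\sum_{f\in\B}\alpha_ff$. The measure $|F|^2dx\,dy$ is invariant under $\Gamma_1(q)$. By Parseval's identity and folding, the left side of \eqref{ls1} is
\[
\ll\int_{1/N}^\infty\int_0^1|F|^2dx\,dy\le\int_{\Gamma_1(q)\backslash\mathbb H}\nu(z)|F(z)|^2dx\,dy,
\]
where $\nu(z)$ counts the integer pairs $(a,b)\equiv(0,1)\pmod q$ with $|az+b|^2\le Ny$. The lattice $y^{-1/2}(\mathbb Zz+\mathbb Z)$ has covolume $1$, and its shortest vector has length $h(z)^{-1/2}$. On taking differences, $\nu(z)$ is at most the number of its points of length at most $2\sqrt N/q$. Hence
\[
\nu(z)\ll1+\frac{\sqrt{Nh(z)}}q+\frac N{q^2}\ll h(z)^{1/2}\Big(1+\frac N{q^2}\Big).
\]
Since $h$ is invariant under $\Gamma_0(q)$, forms with different nebentypus are orthogonal with respect to the weight $h^{1/2}$. Thus \eqref{mass} gives
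\[
\int_{\Gamma_1(q)\backslash\mathbb H}h^{1/2}|F|^2dx\,dy\ll q^{2+\varepsilon}\sum_{f\in\B}|\alpha_f|^2.
\]
This proves \eqref{ls1}, and \eqref{ls2} is its dual.
\end{proof}

For short sums we raise to a high power, following Linnik (compare \cite{DK}).

\begin{lemma}\label{short}
Let $\B$ be a transversal, $|\alpha_f|\le1$ and $y_1\le N\le q^3$. Then
\[
\sum_{n\le N}\Big|\Av\alpha_f\lambda_f(n)\Big|^2\ll q^\varepsilon N|\B|^{-1/2k}.
\]
\end{lemma}

\begin{proof}
Put $b(n)=\Av\alpha_f\lambda_f(n)$ and $T_f=\sum_{n\le N}\overline{b(n)}\lambda_f(n)$. By H\"older's inequality,
\[
\sum_{n\le N}|b(n)|^2=\Av\alpha_fT_f\le\Big(\Av|T_f|^{2k}\Big)^{1/2k}.
\]
Since $|b(n)|\le\tau(n)$, Lemma \ref{hecke} gives
\[
T_f^k=\sum_{nu^2\le N^k}a(n,u)\psi_f(u)\lambda_f(n),
\]
with coefficients $a(n,u)\ll q^\varepsilon$ that are the same for all $f\in\B$. We have $N^k\ge q^2$. So the triangle inequality in $u$ and \eqref{ls2} give
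\[
\Big(\sum_{f\in\B}|T_f|^{2k}\Big)^{1/2}\ll q^\varepsilon\sum_{u\le N^{k/2}}\Big(N^k\cdot\frac{N^k}{u^2}\Big)^{1/2}\ll q^\varepsilon N^k.
\]
The lemma follows.
\end{proof}

We define the harmonic average over the whole family by
\[
\sumh_fA_f=\frac2{q-1}\sum_{f\in\F}\frac{A_f}{4\pi(f,f)}.
\]
By Lemma \ref{sieve},
\begin{equation}\label{weights}
\sum_{f\in\F}A_f\ll q^{2+\varepsilon}\sumh_fA_f\qquad\text{if all }A_f\ge0.
\end{equation}

\begin{lemma}\label{pet}
For $(a,q)=1$ and $m,n\ge1$ we have
\begin{multline*}
\sumh_f\psi_f(a)\overline{\lambda_f(m)}\lambda_f(n)\\
=\mathbf 1_{m=n}\mathbf 1_{a\equiv\pm1\,(q)}-2\pi\sum_{q\mid c}\frac{K_a(m,n;c)}cJ_1\Big(\frac{4\pi\sqrt{mn}}c\Big),
\end{multline*}
where
\[
K_a(m,n;c)=\sideset{}{^*}\sum_{\substack{x\ (\mathrm{mod}\ c)\\ x\equiv\pm a\,(q)}}e\Big(\frac{m\overline x+nx}c\Big).
\]
The sum over $c$ is $O\big((mn)^{1/4+\varepsilon}q^{-3/2}\big)$, and its terms with $c>C$ contribute $O(mnC^{-1/3})$.
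\end{lemma}

\begin{proof}
Multiply the Petersson formula for nebentypus $\psi$ \cite[Proposition 14.5]{IK} by $\psi(a)$ and average over the even characters. There are no oldforms, so this gives the identity. Write $c=q^jc_1$ with $q\nmid c_1$. The Chinese remainder theorem and Weil's bound give
\[
\frac{|K_a(m,n;c)|}c\le\frac{2\tau(c_1)(m,c_1)^{1/2}}{q\,c_1^{1/2}}.
\]
The first estimate follows on using $J_1(z)\ll z^{1/2+\varepsilon}$ and summing over $j,c_1\ge1$. For the second, use $J_1(z)\ll z$ and insert the factor $(c/C)^{1/3}\ge1$.
\end{proof}

\begin{lemma}\label{pv}
Let $d\in\D$, $\theta\in\mathbb R$ and $w=\varepsilon+it$. Put $T=1+|t|$ and
\[
G_d(\theta,w)=\sum_{n>q/P}\frac{\chi_d(n)e(n\theta)}{n^w}e^{-n/Y_d}.
\]
Then $|G_d(\theta,w)|^2\ll q^\varepsilon Y^2\min(1,T/D)$.
\end{lemma}

\begin{proof}
The bound $G_d\ll Y$ is trivial. Expanding $\chi_d$ in additive characters, we find that the sum of $\chi_d(n)e(n\theta)$ over any interval of length $H$ is
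\[
\ll D^{-1/2}\sum_{a\ (\mathrm{mod}\ |d|)}\min\Big(H+1,\frac1{\operatorname{dist}(\theta+a/|d|,\mathbb Z)}\Big)\ll\frac H{\sqrt D}+\sqrt D\log D,
\]
uniformly in $\theta$. Cut a dyadic range $(N,2N]$ into $O(\sqrt T)$ intervals of length at most $N/\sqrt T$. On each of them $n^{-it}$ is a linear phase times a function of bounded variation. Partial summation gives, for $x\ge1$,
\[
\sum_{n\le x}\chi_d(n)e(n\theta)n^{-it}\ll\frac x{\sqrt D}+\sqrt{DT}(\log D)(\log2x).
\]
A second partial summation yields $G_d\ll q^\varepsilon(Y/\sqrt D+\sqrt{DT})$. This suffices because $D\le Y$.
\end{proof}

\section{Estimating $I_1$}

By \eqref{c} and Lemma \ref{hecke}, for $\ell\le Z$ we have
\[
c_f(\ell)=\sum_{\substack{u^2\mid\ell\\ u\le y_2}}a(\ell,u)\psi_f(u)\lambda_f(\ell/u^2),
\]
where $a(\ell,u)\ll q^\varepsilon$ is independent of $f$. Fix $d$, expand $|I_1|^2$ and apply Lemma \ref{pet}. A diagonal term has $u\equiv\pm u'\pmod q$ and $\ell/u^2=\ell'/u'^2$. As $y_2<q/2$, this forces $u=u'$ and $\ell=\ell'$. Hence
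\[
\sumh_f|I_1|^2\ll q^\varepsilon\sum_\ell\frac1\ell+q^{-3/2+\varepsilon}\Big(\sum_\ell\ell^{-1/4}\Big)^2,
\]
where $\ell=rs^2$ runs over $y_2<\ell\le Z$ with $r\le y_1$. Summing first over $s$, we get
\[
\sum_\ell\frac1\ell\ll\sum_{r\le y_1}\frac1{\sqrt{ry_2}}\ll\Big(\frac{y_1}{y_2}\Big)^{1/2}=q^{-1/2k},\qquad
\sum_\ell\ell^{-1/4}\ll y_1^{1/2}Z^{1/4}.
\]
Since $k\ge100$ and $Z\le q^{5/2}$, we have $q^{-3/2}y_1Z^{1/2}\le q^{-1/5}\le q^{-1/2k}$. By Cauchy's inequality and \eqref{weights},
\[
\|I_1\|^2\le\frac1{q^2D}\sum_{d\in\D}\sum_{f\in\F}|I_1|^2\ll q^{-1/2k+\varepsilon}.
\]
This is Lemma \ref{L1}.

\section{Estimating $I_2$}

\subsection{Separating the square part}

Fix $\B\in\mathscr B$ and $s\le\sqrt Z$. For squarefree $r$ write $r=r_1r_2$ with $r_1=(r,s)$, so that $r_2$ is coprime to $r_1s^2$. In \eqref{c} with $\ell=rs^2$, factor $m=m_1m_2$ with $m_1\mid r_1s^2$ and $m_2\mid r_2$. As $r_2$ is squarefree,
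\[
\mu_f(m_2)\lambda_f(r_2/m_2)=\mu(m_2)\lambda_f(r_2).
\]
The condition $m\le y_2$ and the exponential factor do not involve $f$. Therefore
\[
\Big|\Av c_f(rs^2)\Big|\le\tau(r_2)\sum_{m_1\mid r_1s^2}\Big|\Av\mu_f(m_1)\lambda_f(r_1s^2/m_1)\,\lambda_f(r_2)\Big|.
\]
There are $O(q^\varepsilon)$ choices of $(r_1,m_1)$. For each choice, the coefficient of $\lambda_f(r_2)$ is $O(q^\varepsilon)$ and is independent of $r_2$. So Lemma \ref{short} and \eqref{ls1} give, for $y_1\le N\le Z$,
\begin{equation}\label{cf}
\sum_{r\le2N}\mu(r)^2\Big|\Av c_f(rs^2)\Big|^2\ll q^\varepsilon\min\Big(NR^{-1/2k},\frac{q^2+N}R\Big).
\end{equation}

\subsection{Deduction of Lemma \ref{L2}}

Let $I_2(s,N)$ be the part of $I_2$ with a given $s$ and with $N<r\le2N$. We have $\chi_d(rs^2)=\chi_d(r)\chi_d(s)^2$. So Lemma \ref{hb} and \eqref{cf} show that
\[
\|I_2(s,N)\|^2\ll\frac{q^\varepsilon}{s^2}\cdot\frac{D+N}{DN}\min\Big(NR^{-1/2k},\frac{q^2+N}R\Big).
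\]
We use the first term of the minimum for $N\le D$ and the second for $D<N\le Z$. This gives
\[
\|I_2(s,N)\|^2\ll\frac{q^\varepsilon}{s^2}\Big(R^{-1/2k}+\frac{q^2+Z}{RD}\Big)\ll\frac{q^\varepsilon}{s^2}\Big(R^{-1/2k}+\frac{y_2q}{RP}\Big),
\]
where we have used $D\ge qP$. The triangle inequality over $s\le\sqrt Z$ and over the $O(\log q)$ values $N=2^jy_1$ completes the proof.

\section{Estimating $I_3$}

The characters $\psi_f$, $f\in\B$, are distinct, and $D\ge q$. By orthogonality, for $|\beta_f|\le1$,
\[
\sum_{d\in\D}\Big|\Av\beta_f\psi_f(d)\Big|^2\ll\frac Dq\sum_{a\ (\mathrm{mod}\ q)}\Big|\Av\beta_f\psi_f(a)\Big|^2\ll\frac D{|\B|}.
\]
Thus $\|\beta_f\psi_f(d)\|^2\ll1/R$. We take $\beta_f=\alpha_f\overline{\lambda_f(n)}/\tau(n)$ and apply the triangle inequality over $n$. This gives
\[
\|\alpha_fI_3\|^2\ll\frac1R\Big(\sum_{n\le q/P}\frac{\tau(n)}{\sqrt n}\Big)^2\ll\frac{q^{1+\varepsilon}}{RP},
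\]
which is Lemma \ref{L3}.

\section{Estimating $I_4$}

\subsection{The correlation of two twists}

For $d,d'\in\D$ put
\[
E(d,d')=\sumh_fI_4(f,d)\overline{I_4(f,d')}.
\]
Lemma \ref{pet}, with $a\equiv d\,\overline{d'}\pmod q$, gives $E=E_0-2\pi E_1$, where
\[
E_0=\mathbf 1_{d\equiv\pm d'\,(q)}\sum_{n>q/P}\frac{\chi_d(n)\chi_{d'}(n)}ne^{-n/Y_d-n/Y_{d'}}
\]
and
\[
E_1=\sum_{m,n>q/P}\frac{\chi_d(m)\chi_{d'}(n)}{\sqrt{mn}}e^{-m/Y_d-n/Y_{d'}}\sum_{q\mid c}\frac{K_a(m,n;c)}cJ_1\Big(\frac{4\pi\sqrt{mn}}c\Big).
\]

If $d=d'$, then $E_0\ll\log q$. If $d\ne d'$, then $\chi_d\chi_{d'}$ is a non-principal character to a modulus $Q\le D^2$. Burgess's estimate \cite{Bu} bounds its sum over $n\le x$ by $O(x^{2/3}Q^{1/9+\varepsilon})$. Partial summation and \eqref{range} give
\begin{equation}\label{E0}
E_0\ll q^\varepsilon(q/P)^{-1/3}D^{2/9}\ll q^\varepsilon P^{-1}\qquad(d\ne d').
\end{equation}

In $E_1$, the terms with $c>q^{30}$ contribute $O(Y^3q^{-10})=O(q^{-4})$ by Lemma \ref{pet}. For the other terms we open $K_a$ and use the absolutely convergent integral
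\[
J_1(z)=\frac1{2\pi i}\int_{(\varepsilon)}\frac{\Gamma(w)}{\Gamma(2-w)}\Big(\frac z2\Big)^{1-2w}dw.
\]
The contribution of a modulus $c$ becomes
\[
\frac1c\sideset{}{^*}\sum_{\substack{x\ (\mathrm{mod}\ c)\\ x\equiv\pm a\,(q)}}\frac1{2\pi i}\int_{(\varepsilon)}\frac{\Gamma(w)}{\Gamma(2-w)}\Big(\frac{2\pi}c\Big)^{1-2w}G_d\Big(\frac{\overline x}c,w\Big)G_{d'}\Big(\frac xc,w\Big)dw.
\]
The average over the nebentypus has left at most $2c/q$ values of $x$. By Stirling's formula the quotient of gamma functions is $O(T^{-2+2\varepsilon})$. So by Lemma \ref{pv} this contribution is
\[
\ll\frac{q^\varepsilon Y^2}{qc}\int_1^\infty T^{-2+2\varepsilon}\min\Big(1,\frac TD\Big)dT\ll\frac{q^\varepsilon Y^2}{qcD}.
\]
Summing over the multiples $c\le q^{30}$ of $q$, we obtain
\begin{equation}\label{E1}
E_1\ll q^{-2+\varepsilon}DP^2.
\end{equation}

There are $O(D^2/q)$ pairs with $d\equiv\pm d'\pmod q$. Hence \eqref{E0} and \eqref{E1} imply that
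\begin{equation}\label{HS}
\sum_{d,d'\in\D}|E(d,d')|^2\ll q^\varepsilon\Big(D+\frac{D^2}{qP^2}+\frac{D^4P^4}{q^4}\Big)\ll\frac{q^\varepsilon D^2}{qP^2}.
\end{equation}
The last step uses $D\ge qP^2$ and $D^2P^6\le q^3$, both of which follow from \eqref{range}.

\subsection{Deduction of Lemma \ref{L4}}

For $f,g\in\F$ put
\[
C(f,g)=\sum_{d\in\D}I_4(f,d)\overline{I_4(g,d)}.
\]
Expanding the square and changing the order of summation gives
\[
\sumh_f\sumh_g|C(f,g)|^2=\sum_{d,d'\in\D}|E(d,d')|^2.
\]
Therefore, by \eqref{weights} and \eqref{HS},
\[
\sum_{f,g\in\F}|C(f,g)|^2\ll q^{3+\varepsilon}D^2P^{-2}.
\]
The transversals in $\mathscr B$ are disjoint, so $|\mathscr B|\le q^2/R$. Cauchy's inequality now gives
\begin{align*}
q^2D\|\alpha_fI_4\|^2&\le\sum_{\B\in\mathscr B}\frac1{|\B|}\sum_{f,g\in\B}|C(f,g)|\\
&\le|\mathscr B|^{1/2}\Big(\sum_{f,g\in\F}|C(f,g)|^2\Big)^{1/2}\ll\frac{q^{2+\varepsilon}D}P\Big(\frac qR\Big)^{1/2}.
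\end{align*}
Since $R\le q$, this proves the lemma.

\section{Proof of Theorem \ref{T1}}

\subsection{Deduction of Proposition \ref{P}}

Expand $M(f,d)$ in the dual term of \eqref{dec}. For each $m\le y_2$, apply Lemmas \ref{L3} and \ref{L4} with $\alpha_f=\varepsilon_f\mu_f(m)/\tau(m)$. We get
\[
\big\|\varepsilon_f\chi_d(-q)M(f,d)(I_3+I_4)\big\|^2\ll\Big(\sum_{m\le y_2}\frac{\tau(m)}{\sqrt m}\Big)^2\frac{q^{1+\varepsilon}}{RP}\ll\frac{y_2q^{1+\varepsilon}}{RP}.
\]
Together with Lemmas \ref{L1} and \ref{L2}, this shows that
\[
\big\|L(f.\chi_d,\half)M(f,d)-1\big\|^2\ll q^\varepsilon\Big(R^{-1/2k}+\frac{y_2q}{RP}\Big).
\]
As $\kappa\le\frac14$, we have $25\le\kappa k\le25.25$ and $R\ge q^{199/200}$. It follows that
\[
R^{-1/2k}\le q^{-\kappa/51},\qquad\frac{y_2q}{RP}\le q^{\kappa(3/25+1/50-1/6)}=q^{-2\kappa/75}.
\]
This proves the proposition.

\subsection{Choosing the transversals}

Let $o_f$ be the order of $\psi_f$. At most $R\,\tau(q-1)$ characters modulo $q$ have an order $o$ with $\varphi(o)<R$. So there are $O(q^{2-\kappa/50+\varepsilon})$ forms with $\varphi(o_f)<R$, and we discard them.

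The remaining forms make up a union of Galois orbits. The nebentypus maps the orbit of $f$ onto the set of $\varphi(o_f)$ conjugates of $\psi_f$. This map is Galois equivariant, so its fibres all have the same size. The orbit is therefore a disjoint union of transversals, each with $\varphi(o_f)\ge R$ elements. Let $\mathscr B$ be the collection of all the transversals obtained in this way.

Suppose that $f\in\B\in\mathscr B$ and $L(f.\chi_d,\half)=0$. By Lemma \ref{shimura}, $L(g.\chi_d,\half)=0$ for every $g\in\B$. So the average of $L(g.\chi_d,\half)M(g,d)-1$ over $\B$ is exactly $-1$. The number of such pairs $(f,d)$ with $d\in\D$ is thus at most $q^2D\|L(f.\chi_d,\half)M(f,d)-1\|^2$. Applying Proposition \ref{P} and restoring the discarded forms, we obtain
\begin{equation}\label{dyadic}
\big|\{(f,d)\in\F\times\D:L(f.\chi_d,\half)=0\}\big|\ll q^{2-\kappa/52}D.
\end{equation}

Finally let $\kappa'=54\kappa/55$. Every $D_j=D/2^j$, $j\ge0$, with $D_j\ge Dq^{-\kappa/55}$ satisfies \eqref{range} with $\kappa'$ in place of $\kappa$. We apply \eqref{dyadic} to these $D_j$, and count the pairs with $|d|\le Dq^{-\kappa/55}$ trivially. Since $\kappa'/52>\kappa/55$, we conclude that
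\begin{equation}\label{final}
\big|\{(f,d):f\in\F,\ |d|\le D,\ L(f.\chi_d,\half)=0\}\big|\ll q^{2-\kappa/55}D.
\end{equation}
This implies Theorem \ref{T1}.

\section{Proof of Theorem \ref{T2}}

The conductor of $L(f.\chi_d,s)$ is $qd^2\le q^4$. The standard bound for the number of zeros of bounded height \cite[Proposition 5.7]{IK} therefore gives $r_{f.\chi_d}\ll\log q$. Combining this with \eqref{final}, we get
\[
\sum_{f\in\F}\sum_{|d|\le D}r_{f.\chi_d}\ll q^{2-\kappa/55}D\log q\ll q^{2-\kappa/60}D,
\]
as required.

\begin{proof}[Proof of Corollary \ref{Cor}]
The analytic rank of the twist of $J_1(q)$ by $\chi_d$ is $\sum_{f\in\F}r_{f.\chi_d}$. So the first assertion follows from Theorem \ref{T2} and Markov's inequality.

The Jacobian $J_1(q)$ is isogenous over $\mathbb Q$ to the product of the abelian varieties $A_f$ attached to the Galois orbits in $\F$, and $\dim A_f$ is the size of the orbit. Let $A$ be the product of those $A_f$ for which $L(f.\chi_d,\half)\ne0$. Then $A$ is a quotient of $J_1(q)$, and by the first assertion it has the stated dimension. By Lemma \ref{shimura}, $L(A,\chi_d,1)\ne0$.

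Kato \cite[Corollary 14.3]{K} proved that if $A$ is a quotient of a modular Jacobian $J_1(N)$, $\chi$ is a character of an abelian extension $K/\mathbb Q$ and $L(A,\chi,1)\ne0$, then the $\chi$-part of $A(K)$ is finite. Taking $K=\mathbb Q(\sqrt d)$ gives the equality of ranks.
\end{proof}

\end{document}
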